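# A proof of pattern bi-stability in delay-coupled swarms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A swarm with delayed attraction can settle into either a ring or a compact rotating cluster at the same parameter values. Existing accounts of this bi-stability rest on a moment closure, or on a linear analysis of selected modes solved numerically. Here we prove it for the nonlinear equations of a finite swarm with coupling $a$ and delay $\tau$. Specifically, (*1*) we reduce the stability problem of an arbitrary ring, including non-uniform and counter-rotating ones, to a sum of two normal operators whose spectra do not depend on the ring; (*2*) we determine exactly when the rotating state is stable, accounting for all modes; (*3*) we deduce bi-stability for every $a\ge1$ and
$$\frac{4\arccos(1/\sqrt{8a})}{\sqrt{8a-1}}<\tau\le\frac{\pi}{\sqrt{2a}}.$$
For large $a$, all rings lose stability at $\tau=\pi/\sqrt{2a}+1/a+O(a^{-3/2})$.

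## Introduction

Groups of animals, cells and robots form coherent patterns through simple interactions [1]. A standard model gives each agent a preferred speed and a spring-like attraction to the others [2]. Sensing and communication take time, and the resulting delay changes which patterns appear [3,4], as robot experiments also show [5].

Two patterns dominate the delayed model. In a *ring state* the agents circle a fixed center, usually in both directions. In the *rotating state* they collapse to one point, which moves on a circle. Both were computed in [4], but the mean-field equation studied there misses their coexistence. Mier-y-Teran-Romero and Schwartz [6] recovered it by simulating an approximate closure for the second moments of the swarm.

The most accurate account so far is due to Hindes, Edwards, Kamimoto, Triandaf and Schwartz [7]. For large swarms they derived characteristic equations for the evenly spaced ring with one sense of rotation, and for those modes of the rotating state that leave the center of mass (CM) unperturbed. Their computed bifurcation curves agree with simulations. Counter-rotating rings were treated only by simulation. Nonlinear stability has been proved in the absence of delay, by Kolon, Medynets and Popovici [8] for rings with one sense of rotation and by Popovici [9] for translating states.

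Here we treat all rings at once, and we show that the CM modes omitted in [7] do not shrink the stable range of the rotating state. To our knowledge, this gives the first proof that the two patterns coexist as attractors.

## Derivation of the exact reduced equations

Consider $N\ge2$ agents in the plane, obeying
$$\ddot{\mathbf r}_k=(1-|\dot{\mathbf r}_k|^2)\dot{\mathbf r}_k-\frac aN\sum_{j=1}^N\big(\mathbf r_k(t)-\mathbf r_j(t-\tau)\big).\tag{1}$$
As in the analysis of [7], the sum includes $j=k$. The model of [6] omits that term, and is covered by the Proposition below. Multiply time and length by $\sqrt a$, and write $\langle\cdot\rangle$ for the mean over agents. Then
$$\ddot z_k=\epsilon(1-|\dot z_k|^2)\dot z_k-z_k+\langle z\rangle(t-T),\qquad \epsilon=a^{-1/2},\quad T=\sqrt a\,\tau.\tag{2}$$
We set $T_0=\pi/\sqrt2$.

**The patterns.** In complex notation, a ring state is
$$z_k=z_*+e^{i\sigma_k(t+\theta_k)},\qquad\sigma_k=\pm1,$$
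where $\sum e^{i\theta_k}=0$ over each of the groups $\sigma_k=1$ and $\sigma_k=-1$. One group may be empty. The ring is *non-degenerate* if no nonempty group has all its phases equal modulo $\pi$. The phase constraints then have full rank, so nearby rings form a manifold.

The rotating state [4] is $z_k=z_*+\rho e^{\pm i(\Omega t+\theta)}$, on the primary branch $\phi=\Omega T\in(0,2\pi)$. With $h=\phi/2$, substitution gives
$$T=\frac{\sqrt2\,h}{\sin h},\quad\Omega=\sqrt2\sin h,\quad b:=\epsilon\rho^2\Omega^2=\epsilon+c,\quad c:=-\sqrt2\cos h.\tag{3}$$
It exists when $T>\sqrt2$ and $b>0$. Note that $c^2=2-\Omega^2$, $\cos\phi=1-\Omega^2$ and $\sin\phi=-c\Omega$.

Both patterns have *trivial* periodic perturbations. For the rotating state these are the translations and the time shift. For a ring, with unit tangents $e_k=\dot z_k\in\mathbb R^2$, they are
$$u_k=u_*+\beta_ke_k(t),\qquad \textstyle\sum_k\beta_ke_k\equiv0.\tag{4}$$
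We call a pattern *linearly stable* if its Floquet multiplier 1 is semisimple with only trivial eigenfunctions, and all other multipliers lie inside the unit circle. We call it *unstable* if a multiplier lies outside. We use standard Floquet theory for delay equations [10] on $C^1$ position histories, and the continuity of isolated eigenvalues [11].

**Linearization about a ring.** A perturbation $u_k$ satisfies
$$\ddot u_k+g_k+u_k=\langle u\rangle(t-T),\qquad g_k=\gamma_ke_k,\quad\gamma_k=2\epsilon\,e_k\cdot\dot u_k.\tag{5}$$
The coefficients have period $\pi$. By a *mode* we mean a complexified solution in which $\dot u_k$ and $u_k-\langle u\rangle$ are $e^{\lambda_0t}$ times $\pi$-periodic functions. Let $v_k(\lambda),g_k(\lambda)\in\mathbb C^2$ be the coefficients of $e^{\lambda t}$ in $\dot u_k$ and $g_k$, for $\lambda\in\Lambda=\lambda_0+2i\mathbb Z$. Splitting (5) into its mean and the deviations from it gives
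$$v_k=-Z(\lambda)\langle g\rangle-Y(\lambda)\big(g_k-\langle g\rangle\big),\tag{6}$$
$$Z=\frac1A,\qquad A(\lambda)=\lambda+\frac{1-e^{-\lambda T}}\lambda,\qquad Y(\lambda)=\frac\lambda{\lambda^2+1}.$$

Write $\sqrt2\,e_k=e^{it}f_k+e^{-it}f_k^*$, where $f_k,f_k^*$ form an orthonormal basis of $\mathbb C^2$. The scalar $\gamma_k$ has exponents in $\Lambda+i$, and
$$\sqrt2\,g_k(\lambda)=\gamma_k(\lambda-i)f_k+\gamma_k(\lambda+i)f_k^*.\tag{7}$$
Split $\Lambda$ into $\Lambda_0=\lambda_0+4i\mathbb Z$ and $\Lambda_1=\Lambda_0+2i$. For either $j$, the pairs $\lambda\pm i$ with $\lambda\in\Lambda_j$ partition $\Lambda+i$. Hence $U_j:\gamma\mapsto\sqrt2\,g|_{\Lambda_j}$ is unitary, when squared norms are summed over exponents and averaged over agents.

The definition of $\gamma$ now reads $\gamma=\sqrt2\,\epsilon\sum_jU_j^{-1}(v|_{\Lambda_j})$. Inserting (6) gives the reduced equation
$$\big(\epsilon^{-1}+\mathcal N_0+\mathcal N_1\big)\gamma=0.\tag{8}$$
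Here $\mathcal N_j$ is a normal operator with eigenvalues $Y(\lambda)$ and $Z(\lambda)$, $\lambda\in\Lambda_j$. The number of agents, their phases and their directions affect only the eigenspaces.

If $Y$ or $Z$ has a pole in $\Lambda$, then (5) forces the corresponding component of $g$ to vanish. That component contributes nothing to the inner product of $g$ with $v$. So, with any infinite eigenvalue replaced by 0, every mode satisfies
$$\big(\gamma,(\epsilon^{-1}+\mathcal N_0+\mathcal N_1)\gamma\big)=0.\tag{9}$$

**Linearization about the rotating state.** The linearized propulsion is $-c\dot u-2b(e\cdot\dot u)e$, where $e$ is the common unit tangent. For an exponent $s$ in the rotating frame, it couples the exponents $\lambda_\pm=s\pm i\Omega$. Put $B=A+c$ and $B_\pm=B(\lambda_\pm)$. The CM velocity has characteristic determinant
$$Q(s)=(B_++b)(B_-+b)-b^2=B_+B_-+b(B_++B_-).\tag{10}$$
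For the CM position it is $(s^2+\Omega^2)Q$, the extra roots being translations.

For the deviations from the CM, replace $A$ by $\lambda+1/\lambda$ and multiply by $\lambda_+\lambda_-$. With $d=b+c$, this gives the quartic of [7] in the form
$$P(s)=s^4+2ds^3+(4+\Omega^2+2bc)s^2+2d(1+\Omega^2)s+1+2bc\,\Omega^2.\tag{11}$$

## Stability analysis and physical interpretation

**Theorem 1 (rings).** *(a) If $a\ge1$ and $0\le\tau\le\pi/\sqrt{2a}$, every ring state is linearly stable.*

*(b) There are constants $a_0,K$, independent of $N$ and of the ring, such that for $a\ge a_0$ every ring state is*
$$\text{linearly stable if }\ \tau\le\frac\pi{\sqrt{2a}}+\frac1a-\frac K{a^{3/2}},\qquad\text{unstable if }\ \tau\ge\frac\pi{\sqrt{2a}}+\frac1a+\frac K{a^{3/2}}.$$

**Theorem 2 (rotating state).** *For any $a>0$, the rotating state is linearly stable if and only if*
$$\phi>3\pi/4,\qquad\epsilon+2c>0,\qquad1+2c(\epsilon+c)\Omega^2>0.\tag{12}$$
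*For $a\ge1$ this is equivalent to*
$$\tau>\tau_-(a):=\frac{4\arccos(1/\sqrt{8a})}{\sqrt{8a-1}}.$$

**Theorem 3 (bi-stability).** *A linearly stable rotating state or non-degenerate ring is Lyapunov stable under (1), and every nearby solution converges exponentially to a nearby state of the same kind. In particular, for $N\ge3$, $a\ge1$ and $\tau_-(a)<\tau\le\pi/\sqrt{2a}$, the rotating state and all non-degenerate rings attract simultaneously.*

### Rings: proof of Theorem 1(a)

We exclude non-trivial neutral modes and then continue from $T=0$. The first step is in the spirit of the passivity and multiplier methods of control theory [12].

*Step 1: neutral modes have $\gamma=0$.* Let $\epsilon\le1$, $T\le T_0$ and $\lambda_0=i\nu_0$. By shifting and conjugating, take $\nu_0\in[1,2]$. Choose a real $\kappa$, let $\ell(w)=\operatorname{Re}w-\kappa\operatorname{Im}w$, and let $L_j$ be the infimum of $\ell$ over the eigenvalues of $\mathcal N_j$. By (9) and normality,
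$$(\epsilon^{-1}+L_0+L_1)\|\gamma\|^2\le0.$$
It therefore suffices to obtain $L_0+L_1>-1$.

On the imaginary axis,
$$Y(i\nu)=\frac{i\nu}{1-\nu^2},\qquad \nu A(i\nu)=\sin\nu T+i(\nu^2-1+\cos\nu T).\tag{13}$$
Thus $\operatorname{Re}Y=0$, and $\operatorname{Re}Z\ge0$ when $|\nu|T\le\pi$. Both $A$ and $1/Y$ lie in the closed disk with center $i(\nu-1/\nu)$ and radius $1/|\nu|$. Inverting this disk gives, for $|\nu|>\sqrt2$,
$$\ell(Y),\ \ell(Z)\ \ge\ \frac{\kappa\operatorname{sgn}(\nu)(\nu^2-1)-\sqrt{1+\kappa^2}}{|\nu|(\nu^2-2)}.\tag{14}$$

*Case I: $\nu_0T\le\pi$ or $\nu_0\ge5/3$.* Take $\kappa=0$. The frequencies in $\Lambda_0$ other than $\nu_0$ have $|\nu|\ge2$, so $L_0\ge-27/35$. In $\Lambda_1$, the frequency $\nu_0-2$ has $|\nu|T\le\pi$ and the others have $|\nu|\ge3$, so $L_1\ge-1/21$. The sum exceeds $-1$. This case needs only $T\le\pi$.

*Case II: $\pi/T<\nu_0<5/3$.* Now $\nu_0>\sqrt2$ and $T>3\pi/5$. Take $\kappa=4/5$, and note that $\ell(Z)$ has the sign of $\operatorname{Re}A+\kappa\operatorname{Im}A$.

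- At $\nu=\nu_0$ we have $\ell(Y)>0$. Also $\sin\nu T\ge\pi-\nu T\ge-T_0(\nu-\sqrt2)$ and $\nu^2-2\ge2\sqrt2(\nu-\sqrt2)$. Since $2\sqrt2\,\kappa>T_0$, (13) gives $\ell(Z)>0$.
- At $\nu=\nu_0-2\in(\sqrt2-2,-1/3)$ we have $\ell(Y)>0$. Since $|\nu|T<\pi/2$, we get $\operatorname{Re}A\ge2T/\pi>6/5$, while $\operatorname{Im}A\ge-|\nu|$. So $\ell(Z)>0$.
- For $\nu\ge3$, the bound (14) is positive.
- The remaining frequencies satisfy $\nu\le-7/3$ in $\Lambda_0$ and $\nu\le-13/3$ in $\Lambda_1$. There (14) is at least $-0.8/|\nu|-2.1/(|\nu|(\nu^2-2))$.

Hence $L_0>-0.61$ and $L_1>-0.22$, which suffices.

*Step 2: neutral modes are trivial.* By (13), the imaginary zeros of $A$ are $0$ when $T=0$, and $\pm i\sqrt2$ when $T$ is an odd multiple of $T_0$. If $g=0$, then $v_k(\lambda)$ can be nonzero only at these points or at $\pm i$.

The condition $e_k\cdot\dot u_k=0$ rules out a velocity with a single exponent, since it would give $f_k\cdot v_k=f_k^*\cdot v_k=0$. So $\dot u_k=0$ unless $\Lambda$ contains $\pm i$. In that case the same condition gives $\dot u_k=\beta_k\dot e_k$, and $A(\pm i)\ne0$ gives $\langle\dot u\rangle=0$. By (5), the solution has the form (4).

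*Step 3: the multiplier 1 is semisimple.* Suppose $tu^0+u^1$ is a real solution of (5), with $u^0$ of the form (4) and $u^1$ of period $2\pi$. Then $u^1$ solves (5) with the extra term
$$2\dot u_k^0+2\epsilon(e_k\cdot u_k^0)e_k+Tu_*$$
on the left. Take the dot product with $\beta_k\dot e_k$, sum over $k$, and average over a period. The $u^1$ terms vanish, because $\ddot e_k=-e_k$, $e_k\cdot\dot e_k=0$ and $\sum\beta_k\dot e_k=0$. What remains is $2\sum\beta_k^2=0$.

So $u^0=u_*$. Then $tu_*$ plus the even harmonics of $u^1$ is a neutral mode with mean velocity $u_*$. Step 2 gives $u_*=0$.

*Step 4: continuation.* At $T=0$,
$$\frac{d}{dt}\sum_k\big(|\dot u_k|^2+|u_k-\langle u\rangle|^2\big)=-4\epsilon\sum_k|e_k\cdot\dot u_k|^2\le0,$$
so no multiplier lies outside the unit circle. On $C^1$ histories of a fixed length, the monodromy operator is norm continuous in $T$. For every $T\le T_0$, its only multiplier on the circle is 1, with constant algebraic multiplicity. The number of multipliers outside therefore stays zero. ∎

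### Rings: proof of Theorem 1(b)

Suppose all eigenvalues in (8) except $Z(\lambda_0)$ are bounded by $M$. Then $\mathcal N_0+\mathcal N_1=Z(\lambda_0)\Pi+\mathcal R$, where $\Pi$ is an orthogonal projection of rank two and $\|\mathcal R\|\le2M$. For $4M\epsilon<1$, inverting $\epsilon^{-1}+\mathcal R$ reduces (8) to the $2\times2$ condition
$$\det\big[(A(\lambda_0)+\epsilon)I+E(\lambda_0)\big]=0,\qquad\|E\|\le4M\epsilon^2,\tag{15}$$
where $E=\Pi(\epsilon^{-1}+\mathcal R)^{-1}\Pi-\epsilon\Pi$ is analytic.

Conversely, a root with $\operatorname{Re}\lambda_0>0$ yields a growing solution through (6). By the argument principle, (15) has a root in any disk on which the bound $M$ holds, which contains a zero of $A+\epsilon$, and on whose boundary $|A+\epsilon|>4M\epsilon^2$. We also use
$$A(\lambda)=(2+i\pi/2)(\lambda-i\sqrt2)-(T-T_0)+O\big(|\lambda-i\sqrt2|^2+|T-T_0|^2\big).\tag{16}$$
All constants below are independent of the ring and of $N$.

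*Stability.* Let $T_0<T\le T_0+\epsilon$, with $\epsilon$ small. Case I leaves only $\nu_0\in(4/3,5/3)$, where (13) provides a bound $M$. A neutral mode with $\gamma\ne0$ thus requires $A(i\nu_0)=-\epsilon+O(\epsilon^2)$. This forces $\nu_0$ close to $\sqrt2$. The imaginary and real parts of (16) then give $\nu_0=\sqrt2+O(\epsilon^2)$ and $T=T_0+\epsilon+O(\epsilon^2)$. For $K$ large, Steps 2–4 therefore apply up to $T=T_0+\epsilon-K\epsilon^2$.

*Instability near $T_0$.* Let $x=T-T_0-\epsilon$. By (16), $A+\epsilon$ has a simple zero at
$$i\sqrt2+\frac{x}{2+i\pi/2}+O(x^2+\epsilon^2),$$
and (15) has a root within $O(\epsilon^2)$ of it. For $K$ large and a small fixed $\delta$, this root has positive real part whenever $x\ge K\epsilon^2$ and $T\le T_0+\delta$.

*Instability for large $T$.* For $T\ge20\pi$, choose $\nu_1\in[1.2,1.3]$ with $e^{-i\nu_1T}=-1$, and set $\lambda_0=i\nu_1+\zeta/T$. Then
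$$\lambda_0A(\lambda_0)=1-\nu_1^2+e^{-\zeta}+O(1/T).$$
The leading part vanishes at $\zeta_1=-\ln(\nu_1^2-1)>0.37$. On the disk $|\zeta-\zeta_1|\le0.05$, the modulus $|e^{-\zeta}|$ is within $0.04$ of $\nu_1^2-1$. For every other $\nu\in\nu_1+2\mathbb Z$, the number $|1-\nu^2|$ differs from $\nu_1^2-1$ by at least $2(\nu_1-1)^2\ge0.08$. So a uniform $M$ exists on this disk, and (15) has an unstable root for all small $\epsilon$ and all $T$ above some fixed $T_1$.

*Instability for $T_0+\delta\le T\le T_1$.* At $\epsilon=0$, (5) is a direct sum of harmonic oscillators and a CM equation with characteristic function $\lambda A(\lambda)$. For $T>0$, zeros of $A$ meet the imaginary axis only at $\pm i\sqrt2$. There $d\lambda/dT=1/(2\pm iT/\sqrt2)$, so they always cross to the right. Hence $A$ has an unstable zero for every $T>T_0$.

In the mean-square norm over agents, the term $g$ has operator norm at most $2\epsilon$. By the direct-sum structure, the resolvent of the unperturbed monodromy operator has bounds independent of $N$. By compactness in $T$, an unstable multiplier persists for all small $\epsilon$, uniformly over rings. ∎

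### The rotating state: proof of Theorem 2

*Deviations from the CM.* The Routh–Hurwitz conditions for (11) reduce to
$$d>0,\qquad1+2bc\,\Omega^2>0,\qquad2bc+2+3\Omega^2>0.\tag{17}$$
For $c\ge0$, both (12) and (17) hold. For $c<0$, the condition $d>0$ means $b>|c|$. The second inequality then gives $\sin^2\phi<1/2$, and the third gives $\Omega^2>2/5$. Together these force $\phi>3\pi/4$. Conversely, for $3\pi/4<\phi<\pi$ we have $\Omega^2>1$, and the second inequality implies the third. So (17) is equivalent to (12).

Now let $\epsilon\le1$ and $-\epsilon/2<c<0$. Then $\cos h<1/\sqrt8<\cos(3\pi/8)$, and $2|c|(\epsilon-|c|)\Omega^2<\epsilon^2\le1$. Thus for $a\ge1$, (12) reduces to $\cos h<\epsilon/\sqrt8$. By (3), this is $\tau>\tau_-$. The following lemma completes the proof.

**Lemma.** *For $3\pi/4<\phi<2\pi$ and every $b>0$, the only zero of $Q$ with $\operatorname{Re}s\ge0$ is a simple zero at $s=0$.*

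*Proof.* Let $S(x)=\sin x/x$ and $C(x)=(1-\cos x)/x^2$. With $x=\nu T$,
$$\operatorname{Re}B(i\nu)=T\big(S(x)-S(\phi)\big),\qquad\operatorname{Im}B(i\nu)=Tx\big(C(\phi)-C(x)\big)=\Omega J(\nu/\Omega),$$
$$J(\xi)=\xi-\frac{\sin^2\xi h}{\xi\sin^2h}.$$
The function $J$ is odd and is negative on $(0,1)$. For $\nu\neq0$ we also have
$$B(i\nu)=\alpha(\nu)-\frac{e^{-i\nu T}}{i\nu},\qquad\alpha=c+i\Big(\nu-\frac1\nu\Big),\qquad|\alpha|^2-\frac1{\nu^2}=\nu^2-\Omega^2.\tag{18}$$
Since $B(0)>0$, the only imaginary zeros of $B$ are $\pm i\Omega$. Thus $Q(0)=0$, and $Q'(0)=4b(1-h\cot h)>0$.

Let $\phi_*\in(4\pi/3,3\pi/2)$ be the global minimizer of $S$ on $(0,\infty)$. At $\phi=\phi_*$, the bounded harmonic function $\operatorname{Re}(B-\lambda)$ is nonnegative on the imaginary axis, and hence to its right. So $Q/(bB_+B_-)=1/b+1/B_++1/B_-$ has positive real part for $\operatorname{Re}s>0$.

Zeros with $\operatorname{Re}s\ge0$ stay bounded as $\phi$ varies over compact sets. It therefore remains only to exclude $s=i\Omega y$ with $y>0$, for every $\phi$ in the range.

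At such a point $B_+\ne0$, and $B_-=0$ would give $Q=bB_+\ne0$. A zero would thus satisfy $1/B_++1/B_-=-1/b$. Taking conjugates,
$$B_-+rB_+\in(-\infty,0)\quad\text{for some }r>0.\tag{19}$$
Write $B_\pm=R_\pm+iI_\pm$, $\nu_\pm=(y\pm1)\Omega$, $x_\pm=(y\pm1)\phi$ and $\alpha_\pm=\alpha(\nu_\pm)$.

If $c\ge0$ and $y\ne1$, then (18) and (19) imply
$$|\alpha_-+r\alpha_+|^2<\frac1{\nu_-^2}+\frac{r^2}{\nu_+^2}+\frac{2r\cos2\phi}{\nu_+\nu_-}.$$
Expansion gives $\nu_+\nu_-\operatorname{Re}(\alpha_+\alpha_-^*)-\cos2\phi=\Omega^4y^2(y^2-3)$, so this inequality becomes
$$F:=(y+2)r^2+\frac{2y(y^2-3)}{y^2-1}\,r+y-2<0.\tag{20}$$
Set $\xi=|y-1|$ and $X=\sin\xi h/\sin h$. Five cases cover all $y$ and $\phi$.

*(i) $y\notin(1,2)$ and $\phi\le3\pi/2$.* Here $J>0$ on $(1,\infty)$, because $S$ decreases on $(0,\pi)$ and $|S|\le1/(\pi+1)<S(3\pi/4)$ beyond $\pi$. So $I_+>0$ and $I_-\ge0$, contradicting (19).

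*(ii) $y\notin(1,2)$ and $\phi>3\pi/2$.* For $y\ge2$, clearly $F>0$. For $y=1$, we have $I_-=0$ and $I_+=2\Omega\sin^2h>0$. For $y<1$, we have $I_->0$, so (19) requires $I_+<0$ and $r=I_-/|I_+|$.

If $y\le1/2$, then $\sin^2((1+y)h)-\sin^2((1-y)h)=\sin2h\sin2yh\le0$. This gives $r>1$, and so $F>0$.

If $1/2<y<1$, then $\mu:=X/\xi\ge1/\cos(h/2)>2.6$. Using $|\sin((2-\xi)h)|\le(2+X)\sin h$, we obtain
$$r\ge\frac{(\mu-1)(2-\xi)}{4+(\mu-1)\xi}\ge\frac12 .$$
The coefficient of $r$ in (20) exceeds 3, so again $F>0$.

In the remaining cases $1<y<2$, so $I_-<0$. Then (19) requires $I_+>0$, $r=|I_-|/I_+$ and $R_-+rR_+<0$.

*(iii) $3\pi/4<\phi\le\pi$.* On $(0,\pi]$,
$$(S-2C)'(x)=-\int_0^1(2u-1)\,u\sin(xu)\,du<0,$$
as one sees by pairing $u$ with $1-u$. Hence $R_-/|I_-|>2/x_-$. Since $x_+>3\pi/2$,
$$(6C-S)(x_+)\le\frac{12}{x_+^2}+\frac1{x_+}<0.76<\frac{12}{\pi^2}-S(3\pi/4)\le(6C-S)(\phi).$$
Hence $-R_+/I_+<6/x_+$. As $x_+>3x_-$, we get $R_-+rR_+>0$.

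*(iv) $\pi<\phi\le\phi_*$.* Since $S$ decreases on $(0,\phi_*]$, we have $R_->0$. If $x_+\le3\pi$, then $S(x_+)\ge0>S(\phi)$. Otherwise $\pi<x_+/3<\phi$, and $|S(x_+)|\le|S(x_+/3)|\le|S(\phi)|$. Either way $R_+\ge0$, a contradiction.

*(v) $\phi>\phi_*$.* We first show that $R_+\ge0$. This is clear if $c\nu_+\ge1$. For $\phi\le3\pi/2$ we have $c\nu_+>2|\sin\phi|>1$. For $\phi>3\pi/2$ we have $c>1$, which leaves only $\nu_+<1$. Then $\alpha_+$ lies in the fourth quadrant and $|\alpha_+|>1/\nu_+$. By (18), $B_+$ cannot lie in the second quadrant, so $R_+\ge0$.

It follows that $R_-<0$, which forces $\xi h>\pi/2$. Concavity of the sine on $[\pi/2,h]$, with $h>2\pi/3$, gives
$$X\ge1+2(1/\sin h-1)(1-\xi)>1+0.3(1-\xi).$$
Since $I_+\le\Omega(\xi+2)$, we can write $r=(1+\chi-\xi^2)/(\xi(\xi+2))$ with $\chi\ge X^2-1>0.6(1-\xi)$. Substitution gives
$$\xi^2(\xi+2)^2F=(\xi+3)\chi^2+2(\xi+1)\chi-(1-\xi)>0,$$
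contradicting (20). ∎

### Nonlinear stability: proof of Theorem 3

This is the standard argument for a normally attracting manifold. Nearby states of the same kind share one period. They therefore form a manifold $\mathcal M$ of fixed points of the smooth period map, and its tangent space consists of the trivial perturbations.

By linear stability, the derivative of the period map is a contraction on an invariant complement, in an equivalent norm. Use local coordinates $(m,w)$, with $m\in\mathcal M$ and $w$ in that complement. Every $(m,0)$ is fixed, so the mean value theorem gives
$$\|w'\|\le\vartheta\|w\|,\qquad\|m'-m\|\le K'\|w\|$$
for the image $(m',w')$, with constants $\vartheta<1$ and $K'$. Summing the geometric series proves stability and exponential convergence.

Finally, $\tau_-$ corresponds to $h<\pi/2$ in (3), so $\tau_-<\pi/\sqrt{2a}$. Theorems 1 and 2 give the last assertion. ∎

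### Removing the self-interaction

**Proposition.** *Omit the term $j=k$ from (1), as in [6]. Fix $\eta>0$ and a point $(a,\tau)$ at which Theorems 1 and 2 assert stability. For all $N\ge N_0(a,\tau,\eta)$, the conclusion of Theorem 3 holds for the rotating state, and for every ring whose nonempty groups $G$ satisfy $|G|\ge\eta N$ and $|\sum_Ge^{2i\theta_k}|\le(1-\eta)|G|$.*

*Proof.* Rescale using $a(N-1)/N$ in place of $a$. This changes $\epsilon$ and $T$ by $O(1/N)$, and adds $q(\langle z\rangle-z_k)(t-T)$ to the right side of (2), where $q=1/(N-1)$.

For the rotating state, (3) and (10) keep their form. The quartic (11) changes by $O(q)(1+|s|^2)$ on $\operatorname{Re}s\ge0$, so it acquires no zeros there when $q$ is small.

Rings persist with the same phase constraints. Their frequency $\omega\approx1$ and radius $\rho$ solve $\omega^2=1+q\cos\omega T$ and $\rho^2\omega^2=1+q\sin(\omega T)/(\epsilon\omega)$. Write each perturbation in its agent's rotating frame. As in [8], split it within each group into a combination of $\cos\theta_k$ and $\sin\theta_k$, and an orthogonal remainder.

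The remainder feels no CM forcing. At $q=0$ its characteristic polynomial is $s(s^3+2\epsilon s^2+4s+4\epsilon)$. The cubic is Hurwitz, and the root 0 persists for $q\ne0$ by phase symmetry. This accounts for all trivial phase modes.

The other components obey a periodic delay system of size independent of $N$. Its coefficients depend on the ring only through $|G|/N$ and $|G|^{-1}\sum_Ge^{2i\theta_k}$, which range over a compact set. Every point of that set is realized by a weighted ring with two antipodal pairs per group, and the proof of Theorem 1 is unchanged for weighted means.

So at $q=0$ all multipliers of this system lie inside the unit circle, except for the two translations, which persist for all $q$. Compactness gives the same conclusion uniformly for large $N$, and the proof of Theorem 3 applies. ∎

### Physical interpretation

In (5), propulsion damps only the velocity perturbation along each agent's heading. The heading turns, so the damping averages to $\epsilon$ in every direction, whatever the agent's phase or sense of rotation. This is the term $A+\epsilon$ in (15). Linearizing the CM equation of [6] with an isotropic velocity tensor of unit trace gives precisely $A+\epsilon=0$. That closure therefore locates the ring threshold correctly through order $1/a$. Equation (15) also explains the observation in [7] that the threshold depends little on the directions of rotation at large $a$.

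Equation (8) becomes scalar when $\sum_Ge^{2i\theta_k}=0$ in both groups. Suppose $\langle g\rangle$ has the single exponent $\lambda$. Solving (6) and (7) gives
$$\gamma_k(\lambda-i)=\sqrt2\,W_-(Y-Z)f_k^*\cdot\langle g\rangle,\qquad\gamma_k(\lambda+i)=\sqrt2\,W_+(Y-Z)f_k\cdot\langle g\rangle,$$
where $W_\pm^{-1}=\epsilon^{-1}+Y(\lambda)+Y(\lambda\pm2i)$. The contributions to $\langle g\rangle$ at $\lambda\pm2i$ cancel. If $p$ is the fraction of agents in either group, averaging (7) leaves
$$\big(Y(\lambda)-Z(\lambda)\big)\big(pW_-+(1-p)W_+\big)=1.\tag{21}$$
For $p=1$ this is the ring equation of [7], written in the fixed frame. For $0<p<1$ it extends that equation to counter-rotating rings.

## Discussion and conclusions

The results have limits. They are local and do not describe basins of attraction. Theorem 1 does not cover $a<1$, and for moderate $a$ its bound $\pi/\sqrt{2a}$ is sufficient but not sharp. At $a=2$, the value used in [6], the proved window is about $1.36<\tau\le1.57$, while the simulations there show rings persisting beyond $\tau=2$. The constants $a_0$, $K$ and $N_0$ have not been computed. Degenerate rings are treated only linearly, and rotating branches with $\Omega T>2\pi$ are not considered.

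In summary, the bi-stability seen through a moment closure in [6] and through linear analysis in [7] holds for the nonlinear swarm at every coupling $a\ge1$. It includes non-uniform and counter-rotating rings, and its lower edge is exactly $\tau_-(a)$. Since $\tau_-=\pi/\sqrt{2a}-1/(2a)+O(a^{-3/2})$, at strong coupling the full window of coexistence for (1) is
$$\frac\pi{\sqrt{2a}}-\frac1{2a}<\tau<\frac\pi{\sqrt{2a}}+\frac1a,$$
up to endpoint errors $O(a^{-3/2})$ that are uniform in the size and arrangement of the swarm.
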